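\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bv}[1]{\mathbf{#1}}

\title{The postage stamp problem with a fixed number of denominations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n(h,k)$ be the largest $n$ for which $k$ denominations can be chosen so that each of $0,1,\ldots,n$ is paid with at most $h$ stamps. Formulas for $n(h,k)$ are known only for $k\le 3$. Guy conjectured that, for each $k$ and all large $h$, it is given by finitely many polynomials in $h$. We prove this for every $k$ up to an error $O(h^{k-2})$. The polynomial depends only on a residue class of $h$, and its coefficients are algebraic numbers which can be computed from $k$. For $k=4$ and $k=5$, we prove that there is an exact formula once integer parts are allowed, so that $n(h,k)$ can be found in time polynomial in $\log h$. Guy's conjecture as stated follows in these two cases if certain computable algebraic numbers are rational; we do not decide whether they are. The proofs rest on the fact that the good systems of denominations form a semilinear set when each denomination is written in terms of the smaller ones.
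\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Postage Stamp Problem}

Let $A=\{a_1,\ldots,a_k\}$ be a set of integers with $1=a_1<\cdots<a_k$, which we call a \textit{basis}. Its \textit{$h$-range} $n(h,A)$ is the largest $n$ such that each of $0,1,\ldots,n$ is a sum of at most $h$ elements of $A$, repetitions allowed. The \textit{postage stamp problem} asks for
\[ n(h,k):=\max_{|A|=k} n(h,A) \]
and for the \textit{extremal} bases, which attain this maximum. It goes back to Rohrbach \cite{Roh} in 1937. See \cite{AB} and Section C12 of \cite{Guy} for surveys.

In this paper, $k\ge2$ is fixed and $h$ is large. In 1955, St\"ohr \cite{Sto} proved that
\[ n(h,2)=\left\lfloor \frac{h^2+6h+1}{4}\right\rfloor. \]
In 1968, Hofmeister \cite{Hof} solved the case $k=3$. For large $h$, the answer is a cubic polynomial $\frac4{81}h^3+\frac23h^2+\cdots$ whose last two coefficients depend on $h$ modulo $9$. Thus both functions are \textit{eventually quasi-polynomial}: for some $d$, they agree with a polynomial on all large members of each residue class modulo $d$. Alter and Barnett \cite{AB} record the following conjecture of Guy.

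\begin{conjecture}\label{guy}
For each $k$, there is a finite set of polynomials of degree $k$ such that, for every sufficiently large $h$, the value of one of them at $h$ is $n(h,k)$.
\end{conjecture}

Much less is known when $k\ge4$. Kirfel \cite{Kir} proved that the limit
\[ c_k:=\lim_{h\to\infty}\frac{n(h,k)}{(h/k)^k} \]
exists and that $c_4\le2.43$. Mossige \cite{Mos1} proved that $c_4\ge2.008$, and R{\o}dseth \cite{Rod} proved that $c_k\le (k-1)^{k-1}/(k-1)!$. Many individual values have been found by computer \cite{CR}. For fixed $k$, the $h$-range of a \textit{given} basis can be computed in polynomial time \cite{Sha}, but the number of bases to be compared is exponential in $\log h$. We know of no earlier result, for any $k\ge4$, which gives a second term for $n(h,k)$ or shows that $c_k$ is algebraic.

Our first theorem says that Conjecture \ref{guy} is correct in its two leading terms for every $k$. It also locates the extremal bases.

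\begin{theorem}\label{asym}
Let $k\ge2$. The number $c_k$ is algebraic, and there exist a positive integer $d$ and real algebraic numbers $\beta_0,\ldots,\beta_{d-1}$ such that
\[ n(h,k)=c_k\left(\frac hk\right)^k+\beta_{h \bmod d}\,h^{k-1}+O(h^{k-2}). \]
There is also a finite set $\Gamma_k\subset\R^k$ of vectors with positive algebraic coordinates with the following property. If $\{a_1,\ldots,a_k\}$ is extremal for $h$ and $a_{k+1}:=n(h,k)+1$, then for some $\gamma$ in $\Gamma_k$,
\[ a_{i+1}/a_i=\gamma_ih+O(1)\qquad(1\le i\le k). \]
An algorithm computes $c_k,d,\beta_0,\ldots,\beta_{d-1}$, and $\Gamma_k$ from $k$.
\end{theorem}

In the first two open cases, we remove the error term.

\begin{theorem}\label{exact}
Let $k$ be $4$ or $5$. Let $\bv Y(h)$ be the list consisting of $h$ and the integers $\lfloor\gamma_ih\rfloor$ for $\gamma$ in $\Gamma_k$ and $1\le i\le k$. If $k=5$, append to this list the integer parts of finitely many suitable rational functions, over $\Q$, of its entries.

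Then there exist polynomials $P_1,\ldots,P_J$ over $\Q$ such that, for all sufficiently large $h$,
\[ n(h,k)=P_j(\bv Y(h)), \]
where $j$ is selected by finitely many polynomial inequalities and congruences in $\bv Y(h)$. Both $n(h,k)$ and an extremal basis can be computed in time polynomial in $\log h$. If $\Gamma_k\subset\Q^k$, then $n(h,k)$ is eventually quasi-polynomial.
\end{theorem}

These results stop short of deciding Conjecture \ref{guy} as stated. It holds for $k=4$ or $5$ if $\Gamma_k$ is rational. It fails for any $k$ for which $c_k$ is irrational, because a polynomial which takes integer values at infinitely many integers has rational coefficients. Our algorithm tests both conditions, but we have not run it, and we do not determine the value of $c_4$. Section \ref{sec-future} explains why we expect the integer parts to be necessary.

The constant $c_k$ has a geometric description. For a nonsingular real $j\times j$ matrix $B$, let $\mu(B)$ be the least $\mu$ such that the translates of the simplex $\{\bv x\ge\bv 0\mid x_1+\cdots+x_j\le\mu\}$ by the row lattice of $B$ cover $\R^j$. Let $B[i]$ be the upper left $i\times i$ block of $B$, and set $\mu(B[0])=0$.

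\begin{theorem}\label{geom}
The number $c_k/k^k$ is the maximum of $\det B$ over all real lower triangular $k\times k$ matrices $B$ with positive diagonal such that
\begin{equation}\label{adm}
\mu(B[i-1])+B_{ii}\le1\qquad(1\le i\le k).
\end{equation}
\end{theorem}

Together with a recent theorem of Xue \cite{Xue}, this gives $c_4\le2.268$; see Corollary \ref{c4}.

\subsection{Semilinear Sets of Digits}

A \textit{linear set} is a set of the form $\bv p+\Z_{\ge0}\bv g_1+\cdots+\Z_{\ge0}\bv g_r$, where $\bv p$ and the \textit{periods} $\bv g_\nu$ are nonnegative integer vectors. A \textit{semilinear set} is a finite union of linear sets. A \textit{Presburger formula} is built from linear inequalities with constant integer coefficients, using Boolean operations and quantifiers over $\Z$. We use the following classical result.

\begin{theorem}[Presburger; Ginsburg and Spanier \cite{GS}]\label{GS}
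A subset of $\Z_{\ge0}^s$ defined by a Presburger formula is semilinear. It is also a finite Boolean combination of sets defined by linear inequalities and linear congruences. Both descriptions can be computed from the formula.
\end{theorem}

The postage stamp problem is not of this type, since the sum $\sum x_ia_i$ multiplies unknowns together. We change coordinates.

\begin{definition}\label{digits}
A \textit{digit array} is an array $\bv b=(b_{ij})_{1\le j\le i\le k}$ of nonnegative integers. It determines integers $a_1,\ldots,a_{k+1}$ by
\begin{equation}\label{rec}
a_1=1,\qquad a_{i+1}=b_{i1}a_1+\cdots+b_{ii}a_i.
\end{equation}
Let $A(\bv b):=\{a_1,\ldots,a_k\}$ and $N(\bv b):=a_{k+1}$. Let $E:=(2k)^k$ and $C:=(2E+1)^k$. The pair $(h,\bv b)$ is \textit{balanced} if
\[ h\ge2C,\qquad b_{ij}\le2h\ \text{ for all }j\le i,\qquad b_{ii}\ge h/E\ \text{ for all }i. \]
Let $\F_k$ be the set of balanced pairs such that $n(h,A(\bv b))\ge N(\bv b)-1$.
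\end{definition}

For a balanced pair, $b_{ii}\ge2$, so the $a_i$ increase and $A(\bv b)$ is a basis.

\begin{theorem}[Main Theorem]\label{main}
The set $\F_k$ is defined by a Presburger formula which can be computed from $k$. For $h\ge2C$,
\[ n(h,k)+1=\max\{N(\bv b)\mid(h,\bv b)\in\F_k\}, \]
and every extremal basis is $A(\bv b)$ for a maximizer $\bv b$ with $b_{ii}=\lfloor a_{i+1}/a_i\rfloor$ for all $i$.
\end{theorem}

Expansions such as (\ref{rec}) are standard in this subject. So is the observation that only boundedly many substitutions, or ``transfers,'' matter for a good basis. As far as we know it is due to Hofmeister, and it underlies the work of Kirfel and Mossige; see \cite{Mos2}. We prove the version that we need as Proposition \ref{carry}.

Bounded carries in base $t$ were used to remove nonconstant coefficients from linear constraints by Chen, Li, and Sam \cite{CLS}. Shen \cite{Shen} applied this technique to non-representability in the parametric Frobenius problem, and Bogart, Goodrick, and Woods \cite{BGW} applied it to arbitrary formulas. In those papers, the coefficients are given polynomials in one parameter. Here the radices are themselves unknown, and we must optimize over them.

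\subsection{Notation and Terminology}

Implied constants depend only on $k$ and on objects which have been fixed, never on $h$ or $t$. Inequalities and integer parts are applied to vectors one coordinate at a time. The Euclidean norm is $|\cdot|$, and $\bv e_1,\ldots,\bv e_k$ are the unit vectors. Given a digit array, we write $\bv a=(a_1,\ldots,a_k)$ and $\bv b_k=(b_{k1},\ldots,b_{kk})$. A \textit{relation} is a vector $\bv w$ in $\Z^k$ with $\bv w\cdot\bv a=0$.

The \textit{greedy expansion} of a nonnegative integer in $a_1,\ldots,a_i$ uses $a_i$ as often as possible, then $a_{i-1}$, and so on. For $j<i$, it uses $a_j$ fewer than $a_{j+1}/a_j$ times.

\section{Some Examples}

The following examples illustrate the steps of the proof.

\textbf{Example 1.} Let $A=\{1,a\}$ with $2\le a\le h+1$. The first integer which needs more than $h$ stamps is $(h+2-a)a+(a-1)$. This is quadratic in $h$ and $a$, but the digits
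\[ b_{11}=a,\qquad b_{21}=a-1,\qquad b_{22}=h+2-a \]
are linear. All of the nonlinearity has moved into the objective $N=b_{11}b_{22}+b_{21}$. Maximizing over $a$ gives St\"ohr's formula.

\textbf{Example 2.} Let $k=3$. Two collections of stamps $\bv x$ and $\bv z$ have the same value exactly when
\[ \bv x-\bv z=q_1(b_{11},-1,0)+q_2(b_{21},b_{22},-1) \]
for some integers $q_1,q_2$. Suppose that the entries of $\bv x$, $\bv z$, and $\bv b$ are $O(h)$ and that $b_{11}$ and $b_{22}$ have order $h$. The second coordinate gives $q_2=O(1+|q_1|/h)$, and the first gives $q_1=O(1+|q_2|)$. Hence both are bounded for large $h$. For each of the finitely many pairs $(q_1,q_2)$, the displayed equation is linear in $\bv x,\bv z$, and $\bv b$ together.

\textbf{Example 3.} The leading part of $N$ is the product of the diagonal digits. As a model, maximize $y(h-y)(h+y)$ over integers $0\le y\le h$. With $u=y-h/\sqrt3$, the product is
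\[ \frac{2}{3\sqrt3}h^3-\sqrt3\,u^2h-u^3. \]
The best $y$ is $\lfloor h/\sqrt3\rfloor$ or $\lfloor h/\sqrt3\rfloor+1$. The leading coefficient is irrational, and the coefficient of $h$ does not converge along any residue class. Thus, for a general semilinear set, neither the error term of Theorem \ref{asym} nor the integer parts of Theorem \ref{exact} can be avoided.

\section{Mixed Radix Representations}

In this section, we prove Theorem \ref{main}. We first check that nothing is lost by considering only balanced pairs.

\begin{proposition}\label{bal}
Let $h\ge2C$, let $\{a_1,\ldots,a_k\}$ be extremal, and let $a_{k+1}=n(h,k)+1$. Let row $i$ of $\bv b$ be the greedy expansion of $a_{i+1}$ in $a_1,\ldots,a_i$. Then $(h,\bv b)$ is in $\F_k$.
\end{proposition}

\begin{proof}
The integer $a_{k+1}$ is not in the basis. If $a_k>a_{k+1}$, then replacing $a_k$ by $a_{k+1}$ would increase the $h$-range. Hence $a_k<a_{k+1}$. For each $i$, the integer $a_{i+1}-1$ is then a sum of at most $h$ of $a_1,\ldots,a_i$, so $a_{i+1}\le ha_i+1\le2ha_i$. It follows that $b_{ij}\le2h$.

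Let $g=\lfloor h/k\rfloor+1$. The basis $\{1,g,\ldots,g^{k-1}\}$ represents every nonnegative integer below $g^k$ with at most $h$ stamps, so $a_{k+1}\ge g^k>(h/k)^k$. The $k$ ratios $a_{i+1}/a_i$ have product $a_{k+1}$, and each is at most $2h$. Therefore each is at least
\[ (h/k)^k(2h)^{1-k}=2h/E, \]
and $b_{ii}=\lfloor a_{i+1}/a_i\rfloor\ge h/E$. The pair is balanced, and it lies in $\F_k$ by the choice of $a_{k+1}$.
\end{proof}

For any digit array and $1\le i<k$, let
\[ \bv v_i:=(b_{i1},\ldots,b_{ii},-1,0,\ldots,0)\in\Z^k. \]

\begin{proposition}\label{carry}
Every relation has the form $\bv w=q_1\bv v_1+\cdots+q_{k-1}\bv v_{k-1}$ with $q_i$ in $\Z$. If $(h,\bv b)$ is balanced and $|w_j|\le5kh$ for all $j$, then $|q_i|\le K:=10kC$ for all $i$.
\end{proposition}

\begin{proof}
The $\bv v_i$ are relations by (\ref{rec}). Subtract integer multiples of $\bv v_{k-1},\ldots,\bv v_1$ from $\bv w$ to clear coordinates $k,\ldots,2$ in turn. What remains is a relation supported on the first coordinate, so it is zero. This proves the first assertion.

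With $q_0=0$, we have
\begin{equation}\label{coord}
w_j=-q_{j-1}+\sum_{i=j}^{k-1}q_ib_{ij}\qquad(1\le j<k).
\end{equation}
Let $S_j=|q_j|+\cdots+|q_{k-1}|$ and $S_k=0$. Under the additional hypotheses, (\ref{coord}) gives
\[ |q_j|\,h/E\le5kh+S_1+2hS_{j+1}, \]
so $S_j\le(2E+1)S_{j+1}+E(5k+S_1/h)$. Iterating from $j=k-1$ down to $j=1$ gives $S_1\le C(5k+S_1/h)$. Since $h\ge2C$, we conclude that $S_1\le10kC$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $(h,\bv b)$ is in $\F_k$, then $N(\bv b)\le n(h,k)+1$ by definition. Together with Proposition \ref{bal}, this proves everything except definability.

Being balanced is a conjunction of linear inequalities. For $\bv x,\bv z$ in $\Z^k$, let $\bv x\sim\bv z$ stand for the formula
\[ \bigvee_{\bv q\in\{-K,\ldots,K\}^{k-1}}\left(\bv x-\bv z=\sum_{i=1}^{k-1}q_i\bv v_i\right). \]
The $q_i$ are constants in each clause, so this is a Presburger formula in $\bv x,\bv z$, and $\bv b$. Let $X=\{0,\ldots,2kh\}^k$. We claim that a balanced pair lies in $\F_k$ if and only if
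\begin{equation}\label{formula}
\forall\,\bv x,\bv y\in X\ \Big(\bv x+\bv y+\bv e_1\sim\bv b_k\ \Longrightarrow\ \exists\,\bv z\ge\bv0\ \big(z_1+\cdots+z_k\le h\ \wedge\ \bv z\sim\bv x\big)\Big).
\end{equation}

In both occurrences of $\sim$, the two sides differ by at most $5kh$ in each coordinate. By Proposition \ref{carry}, each occurrence says exactly that the two sides have the same dot product with $\bv a$. The hypothesis in (\ref{formula}) is therefore $\bv x\cdot\bv a+\bv y\cdot\bv a=a_{k+1}-1$, and the conclusion is that $\bv x\cdot\bv a$ is a sum of at most $h$ stamps.

The hypothesis forces $0\le\bv x\cdot\bv a<a_{k+1}$. Conversely, let $0\le m<a_{k+1}$. By (\ref{rec}), $a_{j+1}\le2kha_j$ for all $j$, so the greedy expansions of $m$ and $a_{k+1}-1-m$ lie in $X$, and they satisfy the hypothesis. This proves the claim. Since (\ref{formula}) is a Presburger formula in $h$ and $\bv b$, the theorem follows.
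\end{proof}

\begin{corollary}\label{decomp}
One can compute a positive integer $d$ and write $\F_k$, apart from finitely many points, as a finite union of sets
\begin{equation}\label{lin}
L=(h_L,\bv p)+\Z_{\ge0}(d,\bv g_1)+\cdots+\Z_{\ge0}(d,\bv g_r),
\end{equation}
where $r\ge1$ and each $\bv g_\nu$ is a digit array with positive diagonal.
\end{corollary}

\begin{proof}
Apply Theorem \ref{GS}, and discard zero periods and linear sets which are single points. Every point of $\F_k$ is balanced, so every remaining period $(e,\bv g)$ satisfies $0\le g_{ij}\le2e$ and $g_{ii}\ge e/E$. In particular, $e>0$ and $g_{ii}>0$. Let $d$ be a common multiple of all of these numbers $e$. Split each linear set according to the residue modulo $d/e$ of the coefficient of each period $(e,\bv g)$. This replaces that period by $(d/e)(e,\bv g)$.
\end{proof}

\section{Maximizing over a Linear Set}

Fix a set $L$ as in (\ref{lin}). For a positive integer $t$, its digit arrays at $h=h_L+dt$ are
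\begin{equation}\label{fiber}
\bv b=\bv p+\sum_{\nu=1}^r m_\nu\bv g_\nu,\qquad m_\nu\in\Z_{\ge0},\quad\sum_{\nu=1}^rm_\nu=t.
\end{equation}
In this section, we maximize $N$ over these arrays. The point is that rounding a real maximizer costs only $O(t^{k-2})$, provided that we round within the correct face.

Let $G$ be the convex hull of the $\bv g_\nu$, and let $\pi(\bv x)=(x_{11},\ldots,x_{kk})$ be the diagonal of a real array $\bv x$. The polytope $\pi(G)$ lies in the open positive orthant, where $\sum_i\log y_i$ is strictly concave. Thus $y_1\cdots y_k$ has a unique maximizer $\theta$ on $\pi(G)$. Let $\Theta=\theta_1\cdots\theta_k$, and define two linear functions of an array by
\[ \lambda(\bv x):=\sum_{i=1}^k\frac{x_{ii}}{\theta_i},\qquad \kappa(\bv x):=\sum_{i=2}^k\frac{x_{i,i-1}}{\theta_{i-1}\theta_i}. \]
Let $\kappa^*$ be the maximum of $\kappa$ on $\{\bv x\in G\mid\pi(\bv x)=\theta\}$.

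\begin{proposition}\label{opt}
The maximum of $N(\bv b)$ over (\ref{fiber}) is
\[ \Theta\left(t^k+(\lambda(\bv p)+\kappa^*)t^{k-1}\right)+O(t^{k-2}), \]
and every maximizer satisfies $\pi(\bv b)=t\theta+O(1)$. The numbers $\theta_1,\ldots,\theta_k,\kappa^*$ are algebraic and can be computed from $L$.
\end{proposition}

\begin{proof}
Each of $\theta_1,\ldots,\theta_k,\kappa^*$ is the unique real number satisfying an explicit first-order formula over the ordered field $\R$ with rational coefficients. The last assertion therefore follows from Tarski's quantifier elimination \cite{Tar}. We prove the others in three steps.

\textbf{Step 1: an expansion.} Write an array in (\ref{fiber}) as $\bv b=\bv p+t\bv x$ with $\bv x$ in $G$, and define $\bv u$ in $\R^k$ by $b_{ii}=\theta_i(t+u_i)$. All entries of $\bv b$ are $O(t)$, and the numbers $1+u_i/t$ lie in a fixed compact subinterval of $(0,\infty)$.

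By (\ref{rec}), $N(\bv b)$ is a sum over decreasing paths from $k+1$ to $1$, where a step from $i+1$ to $j$ contributes the factor $b_{ij}$. There is one path with $k$ steps. A path with $k-1$ steps has exactly one step of length two. All other paths contribute $O(t^{k-2})$. Hence
\[ N(\bv b)=b_{11}\cdots b_{kk}\left(1+\sum_{i=2}^k\frac{b_{i,i-1}}{b_{i-1,i-1}b_{ii}}+O(t^{-2})\right). \]
The sum in parentheses is $O(1/t)$, and it equals $\kappa(\bv x)/t+O((1+|\bv u|)/t^2)$. Taking logarithms,
\begin{equation}\label{log}
\log\frac{N(\bv b)}{\Theta t^k}=\sum_{i=1}^k\log\left(1+\frac{u_i}t\right)+\frac{\kappa(\bv x)}t+O\left(\frac{1+|\bv u|}{t^2}\right).
\end{equation}

The derivative of $\sum_i\log y_i$ at $\theta$ in the direction $\pi(\bv g_\nu)-\theta$ is $\lambda(\bv g_\nu)-k$. Since $\theta$ is a maximizer, $\lambda(\bv g_\nu)\le k$ for all $\nu$. Consequently,
\begin{equation}\label{sumu}
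\sum_{i=1}^ku_i=\lambda(\bv b)-kt=\lambda(\bv p)+\sum_{\nu=1}^rm_\nu(\lambda(\bv g_\nu)-k)\le\lambda(\bv p).
\end{equation}

\textbf{Step 2: the lower bound.} Choose $\bv x^*$ in $G$ with $\pi(\bv x^*)=\theta$ and $\kappa(\bv x^*)=\kappa^*$, and write it as a convex combination $\sum_\nu\omega_\nu\bv g_\nu$. Since $\lambda(\bv x^*)=k$, we have $\lambda(\bv g_\nu)=k$ whenever $\omega_\nu>0$. Choose nonnegative integers $m_\nu=t\omega_\nu+O(1)$ with sum $t$ such that $m_\nu=0$ whenever $\omega_\nu=0$. For this choice, $\bv x=\bv x^*+O(1/t)$, $\bv u=O(1)$, and equality holds in (\ref{sumu}). Thus (\ref{log}) becomes
\begin{equation}\label{lower}
\log\frac{N(\bv b)}{\Theta t^k}=\frac{\lambda(\bv p)+\kappa^*}t+O(t^{-2}).
\end{equation}

\textbf{Step 3: the upper bound.} Now let $\bv b$ be any array in (\ref{fiber}). By duality for the linear program which defines $\kappa^*$, there is a fixed vector $\phi$ in $\R^k$ such that
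\[ \kappa(\bv x)\le\kappa^*+\phi\cdot(\pi(\bv x)-\theta)\qquad\text{for all }\bv x\in G. \]
As $x_{ii}-\theta_i=(\theta_iu_i-p_{ii})/t$, this gives $\kappa(\bv x)\le\kappa^*+O((1+|\bv u|)/t)$. There is also a constant $\eta>0$ such that $\log(1+s)\le s-\eta s^2$ whenever $1+s$ is in the compact interval from Step 1. Using these two inequalities and (\ref{sumu}) in (\ref{log}), we obtain
\[ \log\frac{N(\bv b)}{\Theta t^k}\le\frac{\lambda(\bv p)+\kappa^*}t+\frac{C'(1+|\bv u|)-\eta|\bv u|^2}{t^2} \]
for a constant $C'$. The last numerator is bounded above, so (\ref{lower}) also holds for a maximizer. Exponentiating gives the formula for the maximum. For a maximizer, (\ref{lower}) shows that the same numerator is bounded below, which forces $\bv u=O(1)$.
\end{proof}

\section{Proof of Theorem \ref{asym}}

Take the decomposition of Corollary \ref{decomp}. For each of its sets $L$, substitute $t=(h-h_L)/d$ in Proposition \ref{opt}. For large $h\equiv h_L\pmod d$, the maximum of $N(\bv b)$ over $(h,\bv b)$ in $L$ is
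\[ \alpha_Lh^k+\beta_Lh^{k-1}+O(h^{k-2}), \]
where
\[ \alpha_L=\Theta/d^k,\qquad\beta_L=\alpha_L\big(d\lambda(\bv p)+d\kappa^*-kh_L\big). \]
These are computable real algebraic numbers.

Call $L$ \textit{dominant} if $(\alpha_L,\beta_L)$ is lexicographically largest among the sets $L'$ with $h_{L'}\equiv h_L\pmod d$. By Theorem \ref{main}, each residue class has a dominant set $L$, and in that class
\[ n(h,k)=\alpha_Lh^k+\beta_Lh^{k-1}+O(h^{k-2}). \]
Since $n(h,k)$ is nondecreasing in $h$, the leading coefficient is the same in all classes. It is $c_k/k^k$. This proves the expansion.

Let $\Gamma_k$ consist of the vectors $\theta/d$ which come from dominant sets. For large $h$, every maximizer in Theorem \ref{main} lies in a dominant set and maximizes $N$ there. By Proposition \ref{opt}, its diagonal is $\gamma h+O(1)$ for some $\gamma$ in $\Gamma_k$. Every extremal basis comes from a maximizer with $b_{ii}=\lfloor a_{i+1}/a_i\rfloor$, which proves the assertion about ratios. Finally, real algebraic numbers can be compared effectively, so the dominant sets can be found from $k$. \qed

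\section{Four and Five Denominations}

Theorem \ref{asym} leaves only boundedly many choices for the diagonal digits. When $k\le5$, we will see that the remaining problem is quadratic. We solve it by Lokshtanov's branching argument for integer quadratic programming \cite{Lok}, which we give in the form that we need.

\begin{proposition}\label{quad}
Fix an integer $s\times r$ matrix $M$ and a quadratic form $Q$ in $r$ variables with integer coefficients. There is a finite set $\Phi$ of affine maps $\Q^s\times\Q^r\to\Q^r$ with the following property. Let $\bv c$ be in $\Z^s$ and $\bv l$ be in $\R^r$, and suppose that $\{\bv m\in\Z^r\mid M\bv m\le\bv c\}$ is finite and nonempty. Then
\[ f(\bv m):=Q(\bv m)+\bv l\cdot\bv m \]
attains its maximum on this set at $\varphi(\bv c,\lfloor\bv l\rfloor)$ for some $\varphi$ in $\Phi$.
\end{proposition}

\begin{proof}
Let $\bv m$ be the lexicographically largest maximizer. We find, one at a time, $r$ equations satisfied by $\bv m$. Their left sides will be independent integer linear forms in $\bv m$, and their right sides will be integer affine functions of $(\bv c,\lfloor\bv l\rfloor)$. Each equation will come from a finite list which depends only on $M$, $Q$, and the previous left sides. Solving all of the resulting systems then gives $\Phi$.

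Suppose that fewer than $r$ equations have been found. Let $V\ne0$ be the common kernel of their left sides, and fix a basis of $V$ consisting of integer vectors. Let
\[ \langle\bv x,\bv y\rangle:=Q(\bv x+\bv y)-Q(\bv x)-Q(\bv y). \]

\textbf{Case 1:} for some basis vector $\bv w$, one of $\bv m\pm\bv w$ violates a constraint. Let $M_j$ be the corresponding row of $M$. Then $0\le c_j-M_j\bv m<|M_j\bv w|$. We add the equation $M_j\bv m=c_j-e$, where the integer $e$ has finitely many possible values. Its left side is independent of the previous ones because $M_j\bv w\ne0$.

\textbf{Case 2:} both of $\bv m\pm\bv w$ are feasible for every basis vector $\bv w$. We have
\[ 0\ge f(\bv m\pm\bv w)-f(\bv m)=Q(\bv w)\pm\big(\langle\bv m,\bv w\rangle+\bv l\cdot\bv w\big), \]
so $|\langle\bv m,\bv w\rangle+\bv l\cdot\bv w|\le-Q(\bv w)$. Take any basis vector $\bv w$. If $Q(\bv w)=0$, then both of $\bv m\pm\bv w$ are maximizers, contrary to the choice of $\bv m$. Thus $\langle\bv w,\bv w\rangle=2Q(\bv w)\ne0$, and the form $\langle\,\cdot\,,\bv w\rangle$ is independent of the previous left sides. We add the equation
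\[ \langle\bv m,\bv w\rangle=-\lfloor\bv l\rfloor\cdot\bv w+e, \]
where $e$ is an integer with $|e|\le|Q(\bv w)|+\sum_j|w_j|$.
\end{proof}

For $k=5$, we also need to know that the last row of a maximizer is tied to the other rows.

\begin{lemma}\label{last}
Let $\bv b$ be a maximizer in Theorem \ref{main}, and let $1\le j<k$. There exist integers $q_0,\ldots,q_{k-1}$ of absolute value at most $K$ such that
\[ b_{kj}=-1-q_{j-1}+\sum_{i=j}^{k-1}q_ib_{ij}. \]
\end{lemma}

\begin{proof}
We have $0\le a_{k+1}-a_k+a_j<a_{k+1}$, so this integer is $\bv z\cdot\bv a$ for an integer vector $\bv z\ge\bv0$ with coordinate sum at most $h$. Then $(\bv z-\bv e_j+\bv e_k)\cdot\bv a=a_{k+1}$. Since $a_{k+1}=n(h,k)+1$ is not a sum of at most $h$ stamps, $z_j=0$. The relation $\bv w=\bv b_k-(\bv z-\bv e_j+\bv e_k)$ has entries of absolute value at most $2h+1$, and $w_j=b_{kj}+1$. Apply Proposition \ref{carry} and (\ref{coord}).
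\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
Let $h$ be large, and take a maximizer in Theorem \ref{main}. It lies in a dominant set $L$. For some $\gamma$ in $\Gamma_k$ and some bounded integers $\delta_i$, it satisfies
\begin{equation}\label{diag}
b_{ii}=y_i:=\lfloor\gamma_ih\rfloor+\delta_i\qquad(1\le i\le k).
\end{equation}
If $k=5$, then by Lemma \ref{last} it also satisfies
\begin{equation}\label{extra}
b_{54}=\varepsilon_1+\varepsilon_2y_4,\qquad b_{53}=\varepsilon_3+\varepsilon_4y_3+\varepsilon_5b_{43}
\end{equation}
for some bounded integers $\varepsilon_1,\ldots,\varepsilon_5$. There are finitely many choices of $L,\gamma,\delta$, and $\varepsilon$ in all. Fix one, and consider all $(h,\bv b)$ in $L$ which satisfy these equations.

In this paragraph, ``affine'' means affine in the off-diagonal digits, with coefficients in $\Z[y_1,\ldots,y_k]$. By (\ref{rec}) and (\ref{diag}), $a_2=y_1$, and $a_3=y_1y_2+b_{21}$ and $a_4$ are affine. Hence
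\[ a_5=y_4a_4+b_{43}a_3+b_{42}a_2+b_{41} \]
is $b_{21}b_{43}$ plus an affine function. If $k=5$, then (\ref{extra}) shows that
\[ a_6=y_5a_5+b_{54}a_4+b_{53}a_3+b_{52}a_2+b_{51} \]
is $(y_5+\varepsilon_5)b_{21}b_{43}$ plus an affine function. Let $D=1$ if $k=4$ and $D=y_5+\varepsilon_5$ if $k=5$. Then $D>0$ for large $h$.

Use the integers $m_\nu$ of (\ref{fiber}) as unknowns. The constraints (\ref{fiber}), (\ref{diag}), and, for $k=5$, (\ref{extra}) take the form $M\bv m\le\bv c$. Here $M$ is a fixed integer matrix, and $\bv c$ is an integer affine function of $(h,\bv y)$. There are finitely many solutions because $\bv m\ge\bv0$ and $h_L+d\sum_\nu m_\nu=h$. On these solutions,
\[ N(\bv b)=D\big(Q(\bv m)+\bv l\cdot\bv m\big)+l_0, \]
where $Q$ is the quadratic part of $b_{21}b_{43}$ as a polynomial in $\bv m$, and $l_0$ and the entries of $D\bv l$ are in $\Z[\bv y]$. By Proposition \ref{quad}, whenever there is a solution, one of finitely many fixed affine functions of $(h,\bv y,\lfloor\bv l\rfloor)$ is a best solution. If $k=4$, then $\lfloor\bv l\rfloor=\bv l$ is a polynomial in $\bv y$. If $k=5$, we append the entries of $\lfloor\bv l\rfloor$ to $\bv Y(h)$.

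Running over all choices gives finitely many arrays $\bv b^{(1)},\ldots,\bv b^{(J)}$ whose entries are polynomials in $\bv Y(h)$ over $\Q$. For every large $h$, one of them is a maximizer in Theorem \ref{main}. Therefore
\begin{equation}\label{final}
n(h,k)=\max\left\{N(\bv b^{(j)})-1\ \middle|\ 1\le j\le J,\ (h,\bv b^{(j)})\in\F_k\right\}.
\end{equation}
Let $P_j=N(\bv b^{(j)})-1$. Integrality of $\bv b^{(j)}$ is a system of polynomial congruences in $\bv Y(h)$. By Theorem \ref{GS}, membership in $\F_k$ is then decided by polynomial inequalities and congruences, and the values $P_j$ are compared by polynomial inequalities. This proves the formula.

For a fixed real algebraic number $\gamma_i$, one finds $\lfloor\gamma_ih\rfloor$ in time polynomial in $\log h$ by bisection, using its minimal polynomial. The rest of (\ref{final}) takes a bounded number of arithmetic operations on integers with $O(\log h)$ digits, and it produces an extremal basis $A(\bv b^{(j)})$. The finitely many small $h$ can be stored in a table.

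Finally, suppose that $\Gamma_k\subset\Q^k$. Each $\lfloor\gamma_ih\rfloor$ is then a quasi-polynomial. The integer part of a rational function of $h$ over $\Q$ is eventually quasi-polynomial, since such a function is a polynomial over $\Q$ plus a term which tends to $0$ and eventually has constant sign. Thus all entries of $\bv Y(h)$ are eventually quasi-polynomial. On each residue class modulo a suitable integer, every inequality and congruence used in (\ref{final}) is eventually always true or always false. Hence $n(h,k)$ eventually agrees with a polynomial on that class.
\end{proof}

\section{Proof of Theorem \ref{geom}}

We use two standard facts about $\mu$. First, $\mu(tB)=t\mu(B)$ for $t>0$, and $\mu$ is continuous on nonsingular matrices. Continuity holds because a simplex and its image under a linear map close to the identity each contain a translate of a slightly shrunken copy of the other.

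Second, suppose that $B$ is a nonsingular integer $j\times j$ matrix. Let $\Delta$ be the least integer such that every coset of its row lattice in $\Z^j$ contains a nonnegative vector with coordinate sum at most $\Delta$. Then $\mu(B)=\Delta+j$; compare Kannan \cite{Kan}. Indeed, for $\bv x$ in $\Z^j$ and $\bv s$ in $[0,1)^j$, we have $\bv x+\bv s\ge\bv0$ exactly when $\bv x\ge\bv0$.

For a digit array with positive diagonal and $2\le i\le k$, let $\Delta_i(\bv b)$ be the least integer such that every residue modulo $a_i$ is represented by a sum of at most $\Delta_i(\bv b)$ of the stamps $a_1,\ldots,a_{i-1}$. We regard digit arrays as lower triangular matrices.

\begin{lemma}\label{limit}
If $t\to\infty$ and $\bv b/t\to B$, where $B$ has positive diagonal, then $\Delta_i(\bv b)/t\to\mu(B[i-1])$.
\end{lemma}

\begin{proof}
The map $\bv x\mapsto\sum_{j<i}x_ja_j$ from $\Z^{i-1}$ to $\Z/a_i\Z$ is onto because $a_1=1$. By the first assertion of Proposition \ref{carry}, with $i$ in place of $k$, its kernel is generated by the truncations of $\bv v_1,\ldots,\bv v_{i-1}$ to their first $i-1$ coordinates. The matrix with these rows, divided by $t$, tends to $B[i-1]$. Now apply the two facts above.
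\end{proof}

\begin{proof}[Proof of Theorem \ref{geom}]
Take the arrays of Proposition \ref{bal} along a sequence $h\to\infty$ for which $\bv b/h$ converges to a matrix $B$. Then $B$ has positive diagonal and $\det B=c_k/k^k$. Since $b_{11}=a_2\le h+1$, (\ref{adm}) holds for $i=1$.

Let $i\ge2$. Every residue modulo $a_i$ has a representative in $[a_{i+1}-a_i,a_{i+1})$, and this representative is a sum of at most $h$ of $a_1,\ldots,a_i$. The number of copies of $a_i$ in the sum is at least
\[ \frac{a_{i+1}-a_i-ha_{i-1}}{a_i}\ge b_{ii}-1-E. \]
Removing them shows that $\Delta_i(\bv b)\le h-b_{ii}+1+E$. By Lemma \ref{limit}, $B$ satisfies (\ref{adm}).

Conversely, let $B$ satisfy (\ref{adm}). Adding integer multiples of earlier rows to later rows changes neither the diagonal nor the row lattice of any $B[i]$, so we may assume that the entries of $B$ are nonnegative. For large $t$, let $\bv b=\lfloor tB\rfloor$. By (\ref{rec}), $a_{i+1}/a_i=B_{ii}t+O(1)$.

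We show by induction on $i$ that all integers $0\le m<a_{i+1}$ are sums of at most $t+o(t)$ stamps. For $i=1$, this holds because $a_2\le t$. For $i\ge2$, choose $m'\equiv m\pmod{a_i}$ which is a sum of at most $\Delta_i(\bv b)$ of $a_1,\ldots,a_{i-1}$. If $m'\le m$, add copies of $a_i$ to reach $m$. By Lemma \ref{limit} and (\ref{adm}), the number of stamps is at most
\[ \mu(B[i-1])t+B_{ii}t+o(t)\le t+o(t). \]
If $m'>m$, then $m=O(ta_{i-1})=O(a_i)$. In this case, use $O(1)$ copies of $a_i$ and apply the induction hypothesis to the remainder.

Thus $t+o(t)$ stamps suffice for all nonnegative integers below $a_{k+1}=(\det B+o(1))t^k$. It follows that $\det B\le c_k/k^k$.
\end{proof}

\begin{corollary}\label{c4}
Let $\vartheta_j$ be the least density of a lattice covering of $\R^j$ by translates of a simplex. Then
\[ c_k\le\frac{(k-1)^{k-1}}{(k-1)!\,\vartheta_{k-1}}. \]
In particular, $c_4\le2.268$.
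\end{corollary}

\begin{proof}
Let $B$ satisfy (\ref{adm}), and let $\mu=\mu(B[k-1])$. Then
\[ \det B=B_{kk}\det B[k-1]\le\frac{(1-\mu)\mu^{k-1}}{(k-1)!\,\vartheta_{k-1}}, \]
and $(1-\mu)\mu^{k-1}\le(k-1)^{k-1}/k^k$. Xue \cite{Xue} proved that $\vartheta_3=125/63$, which gives the last assertion.
\end{proof}

Replacing $\vartheta_{k-1}$ by $1$ recovers R{\o}dseth's bound. The numerical gain for $k=4$ comes from Xue's theorem.

\section{Future directions}\label{sec-future}

The most immediate problem is to find $c_4$ and $\Gamma_4$. The constants in Definition \ref{digits} are far too large for a direct computation, and Theorem \ref{geom} seems a better starting point. In its normalization, the diagonals of Mossige's bases \cite{Mos1} lie on the line
\[ \tfrac1{12}\,(9+3s,\ 3-3s,\ 2-4s,\ 3+9s). \]
On the positive part of this line, the product of the coordinates is largest at the root $s=0.024\ldots$ of the irreducible cubic $24s^3+33s^2-42s+1$, and $4^4$ times this product is the irrational number $2.008\ldots$. If this is the value of $c_4$, then Conjecture \ref{guy} is false for $k=4$, and the integer parts in Theorem \ref{exact} cannot be removed. We expect this, but we have not proved it.

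For $k\ge6$, fixing the diagonal no longer leaves a multiple of one fixed quadratic form plus an affine function, so Proposition \ref{quad} does not apply. We do not know whether an exact formula exists in these cases. The following weaker statement seems plausible.

\begin{conjecture}
For every fixed $k$, the number $n(h,k)$ can be computed in time polynomial in $\log h$.
\end{conjecture}

Finally, the coefficient of $h^{k-1}$ does not depend on the residue class of $h$ when $k\le3$. It would be interesting to know whether the numbers $\beta_0,\ldots,\beta_{d-1}$ of Theorem \ref{asym} are ever distinct.

\end{document}
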